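\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title{Sharp thresholds and switching times for\\ stochastically-induced bistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a mass-action reaction system of capacity $N$ perturbed by unbiased splitting. For fast splitting we give a necessary and sufficient condition for convergence to a Markov chain on the extreme states, allowing any number of species and arbitrary splitting jumps. For Moran splitting the threshold rate is $N^2$, in place of the $N^2\ln N$ of McSweeney and Popovic. For slow Moran, binomial or hypergeometric splitting of two species we find the logarithmic asymptotics of the switching time at every splitting rate. These depend on more than the splitting variance. One binomial splitting per unit time shortens the switching time from $e^{\Theta(N)}$ to $e^{\Theta(\sqrt{N\ln N})}$, and such splitting is negligible only when its rate is exponentially small.
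\end{abstract}

\section{Introduction}

A cell whose molecular composition alternates between two states is subject to at least two kinds of noise. Its reactions occur at random times, and its molecules are shared out at random when it divides (Huh and Paulsson \cite{HP}). The second kind has no effect on the drift. It can nevertheless decide both which states are observed and how long they last.

McSweeney and Popovic \cite{MP} modeled this by adding an unbiased splitting mechanism to a two-species reaction system. They proposed that slow splitting leads to rare transitions between the stable equilibria of the drift, and fast splitting to switching between the two extreme compositions. Their Theorems 3.1 and 4.1 treat these cases when every jump changes the molecular count by one. This excludes their two models in which the whole cell is resampled, the binomial and the hypergeometric. For their third model, Moran resampling, a factor $\ln N$ separates the diffusive regime from the regime in which they prove switching between the extremes.

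Related strong noise limits are known in other settings. Grosskinsky et al.\ \cite{GRV} obtained one, with no logarithmic condition, for the symmetric inclusion process, which is a Moran model with linear mutation. Bernardin et al.\ \cite{BCCNP} treated one-dimensional diffusions, Faure \cite{F} diffusions on a simplex, and Faure and Rousset \cite{FR} general generators $\gamma\mathcal L_1+\mathcal L_0$ as $\gamma\to\infty$. The last three papers give sufficient conditions, for a fixed dominant generator with suitable continuity properties. From these works we take the idea of identifying the limit through the harmonic functions of the fast mechanism.

For weak noise, the theory of Freidlin and Wentzell \cite{FW} covers small diffusive perturbations, as well as jumps of size $1/N$ at rates of order $N$. Resampling a whole cell makes jumps of size $N^{-1/2}$ with nearly Gaussian tails. The closest earlier result is that of Imkeller et al.\ \cite{IPW}, for additive noise $\ve L$ with a fixed L\'evy process $L$. When the jumps of $L$ have Gaussian tails, the logarithm of the exit time is of order $\ve^{-1}|\ln\ve|^{1/2}$ and does not depend on the barrier height. Case (v) of our Theorem \ref{slow}, at a constant splitting rate, is a state-dependent counterpart of their result.

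\subsection{Summary of results}

Let $\theta_N$ be the order of the variance which splitting adds to the species proportions per unit time.

\emph{Fast splitting.} For any number of species and any unbiased mechanism, we show that the process converges to a Markov chain on the extreme states if and only if its mean time to approach these states vanishes (Theorem \ref{fast}). If the splitting variance has a nondegenerate limiting profile, this means exactly that $\theta_N\to\infty$ (Proposition \ref{variance}). For two species and unit splitting steps at arbitrary rates $\gamma(i,N)$, it means exactly that
\[
\sum_{\delta N<i<(1-\delta)N}\frac{N}{\gamma(i,N)}\to0\qquad\text{for every }\delta>0
\]
(Theorem \ref{unit}). The hypothesis of \cite[Theorem 4.1]{MP} is this condition with $\delta=0$. We show that it characterizes a stronger property, namely that one of the species is entirely absent almost all the time.

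\emph{Slow splitting.} For two species, reactions of any size and each of the three mechanisms of \cite{MP}, we determine the logarithm of the mean switching time, with its constant, over the whole range $\theta_N\to0$ (Theorem \ref{slow}). Moran splitting has two regimes, and binomial and hypergeometric splitting have four. For the latter two mechanisms the diffusion approximation gives the correct exponent only if $\theta_N\gg N^{-1/2}$. The reactions alone give it only if $\theta_N$ is exponentially small. If the reaction increments have no common divisor, the switching time is asymptotically exponential in all regimes (Proposition \ref{explaw}).

\section{The process}

\subsection{Model for the reactions}

There are $N$ molecules of $d\ge2$ species. Their proportions $X_N(t)$ lie in $\Delta_N=\Delta\cap N^{-1}\mathbb Z^d$, where $\Delta$ is the simplex of probability vectors $x=(x^1,\dots,x^d)$, with vertices $e_1,\dots,e_d$. The reactions have generator
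\[
R_Nf(x)=N\sum_{\zeta\in Z}\lambda_{\zeta,N}(x)\,[f(x+\zeta/N)-f(x)].
\]
\begin{itemize}
\item[(H1)] There is a fixed finite list of mass-action reactions, which conserve the number of molecules and have the standard scaling. Thus the set $Z$ of nonzero increments is finite, and $\lambda_{\zeta,N}$ converges uniformly to a polynomial $\lambda_\zeta$ which is positive in the interior of $\Delta$.
\end{itemize}
The drift $F_N=\sum_\zeta\zeta\lambda_{\zeta,N}$ converges uniformly to $F=\sum_\zeta\zeta\lambda_\zeta$, and $|R_Nf|\le C\operatorname{Lip}(f)$. Here and below $C$ denotes a constant independent of $N$, and maxima and minima over states are taken over lattice points.

When $d=2$ we identify a state with its first coordinate $x\in[0,1]$, so that $Z\subset\mathbb Z$ and $F$ is scalar. In this case we assume, as in \cite{MP}:
\begin{itemize}
\item[(H2)] $F(0)>0>F(1)$.
\end{itemize}

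\subsection{Model for the splitting}

Splitting moves the state from $x$ to $y$ at rate $s_N(x,y)$, and has generator $S_N$. Our only standing assumption on it is that it is unbiased:
\begin{itemize}
\item[(H3)] $\sum_y s_N(x,y)(y-x)=0$ for all $x\in\Delta_N$.
\end{itemize}
Its infinitesimal variance is $a_N(x)=\sum_y s_N(x,y)|y-x|^2$. The process $X_N$ has generator $L_N=R_N+S_N$, and we write $r_N(x,y)$ for its total jump rates.

The three examples of \cite{MP} have $d=2$. We parametrize them so that
\[
a_N(x)=\theta_N\sigma^2(x),\qquad \sigma^2(x)=x(1-x).
\]

\noindent\textsc{Example (Bern).} In Moran resampling each of the jumps $\pm1/N$ has rate $\frac12\theta_NN^2\sigma^2(x)$. The parameter $\gamma(N)$ of \cite{MP} is $\theta_NN^2$.

\medskip\noindent\textsc{Example (Bin).} At rate $\gamma_N$ the state $x$ is replaced by $Y$, where $NY$ is binomial with parameters $N$ and $x$. We put $n=N$, so that $\theta_N=\gamma_N/n$.

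\medskip\noindent\textsc{Example (HG).} At rate $\gamma_N$ the content is doubled, and $N$ of the $2N$ molecules are drawn without replacement. The new state is again called $Y$. We put $n=2N-1$, so that $\theta_N=\gamma_N/n$.

\medskip
In the last two examples $NY$ is distributed as a sum of $N$ independent Bernoulli variables; for (HG) this is due to Vatutin and Mikhailov \cite{VM}. The law of such a sum is log-concave, and an integer mean is also a median \cite{JS}. Hoeffding's inequality \cite{H} gives
\begin{equation}\label{hoeff}
\P[|Y-x|\ge\eta]\le2e^{-2N\eta^2}.
\end{equation}
The cumulant generating function $\Lambda$ of such a sum satisfies $|\Lambda'''|\le\Lambda''$, as that of each summand does. Hence $e^{-|s|}\Lambda''(0)\le\Lambda''(s)\le e^{|s|}\Lambda''(0)$, and uniformly in $x$,
\begin{equation}\label{mgf}
\ln\E e^{u(Y-x)}=(1+o(1))\frac{u^2\sigma^2(x)}{2n}\qquad\text{if }u=o(N).
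\end{equation}

\subsection{The two extreme regimes}

The parameter $\ve_A(N)$ of \cite{MP} is a constant multiple of $\max_x a_N(x)$, up to an error $O(1/N)$. In the three examples, $X_N$ has a diffusion limit if $\theta_N$ tends to a positive constant \cite[Proposition 2.1]{MP}. We study the remaining possibilities.

If $\max_xa_N(x)\to0$, the martingale part of $X_N$ vanishes on bounded time intervals by Doob's inequality. By Gronwall's lemma $X_N$ then follows the solution of $\dot x=F(x)$ on such intervals, in probability and uniformly in the starting point. We call this the fluid limit.

\section{Bistability under slow splitting}

In this section $d=2$ and $\max_xa_N(x)\to0$. We assume that there are $0<x_1<x_2<x_3<1$ with
\[
F>0\text{ on }[0,x_1)\cup(x_2,x_3),\qquad F<0\text{ on }(x_1,x_2)\cup(x_3,1].
\]
Fix a closed interval $B\subset(x_2,1]$ with $x_3$ in its interior. The switching time $T_N$ is the hitting time of $B$, and $\tau_v$ denotes the hitting time of $[v,1]$. Results for the opposite transition follow by the reflection $x\mapsto1-x$.

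\subsection{Competition between short and long jumps}

We start with a criterion for general mechanisms. Given a speed $b=b_N\to\infty$, put
\[
H_N^\eta(x,q)=\frac1{b}\sum_{y:\,|y-x|\le\eta}r_N(x,y)\bigl(e^{qb(y-x)}-1\bigr).
\]
The following conditions specify a cost $p$ per unit length for short jumps, and a cost $c$ for one long jump.
\begin{itemize}
\item[(A)] There is a continuous $p:(0,1)\to[0,\infty)$, positive on $(x_1,x_2)$, such that
\[
\liminf_{\eta\to0}\liminf_{N\to\infty}\min_{K_+}H_N^\eta>0,\qquad
\limsup_{\eta\to0}\limsup_{N\to\infty}\max_{K_-}H_N^\eta<0
\]
for all compact sets $K_+\subset\{0<x<1,\ q>p(x)\}$ and $K_-\subset\{x_1<x<x_2,\ 0<q<p(x)\}$.
\item[(B)] There are $c_0>0$ and $c(u,v)\in[c_0,\infty]$, nonincreasing in $u$ and nondecreasing in $v$, such that for $0\le u<v\le1$,
\[
\limsup_{N\to\infty}\frac1b\ln\max_{x\le u}s_N(x,[v,1])\le-c(u,v)\le
\liminf_{N\to\infty}\frac1b\ln\min_{u\le x<v}s_N(x,[v,1]).
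\]
\end{itemize}
For $x_1<y\le x_2$ define
\begin{equation}\label{V}
w(u,v)=\min\Bigl\{\int_u^vp,\ c(u,v)\Bigr\},\qquad
V(y)=\inf_{x_1=u_0<\dots<u_k=y}\ \sum_{j=1}^kw(u_{j-1},u_j),
\end{equation}
where $k$ is arbitrary. Let $V_*=V(x_2)$, so that $V_*\ge\min\{c_0,\int_{x_1}^{x_2}p\}>0$. Extend $V$ by $0$ on $(-\infty,x_1]$ and by $V_*$ on $[x_2,\infty)$. Truncating or extending a partition, and using the monotonicity of $c$, we see that $V$ is Lipschitz and
\begin{equation}\label{Vprop}
0\le V'\le p\,\one_{[x_1,x_2]}\quad\text{a.e.},\qquad V(y)-V(x)\le c(x,y)\quad(0\le x<y\le1).
\end{equation}

\begin{proposition}\label{general}
Assume (A) and (B), and let $z<x_2$. Uniformly in starting points $x\le z$,
\begin{equation}\label{logT}
b_N^{-1}\ln\E_xT_N\to V_*,\qquad b_N^{-1}\ln T_N\to V_*\quad\text{in probability}.
\end{equation}
\end{proposition}

The proof rests on two lemmas, both under (A) and (B). They use exponential test functions, as in \cite{FW}, but no large deviation principle for paths.

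\begin{lemma}\label{climb}
For $0<u<v<1$ and $\ve>0$ there is $t<\infty$ such that, for large $N$,
\[
\min_{x\ge u}\P_x[\tau_v\le t]\ge e^{-b(w(u,v)+\ve)}.
\]
\end{lemma}

\begin{proof}
By the strong Markov property, bounds of this form multiply along a partition of $[u,v]$. To obtain the exponent $\int_u^vp$ it therefore suffices, by Riemann sums, to obtain $q(v-u)$ for any $q>\max_{[u,v]}p$.

By (A) there are $\kappa>0$ and arbitrarily small $\eta\in(0,u)$ such that $H_N^\eta(\cdot,q)\ge2\kappa$ on $[u-\eta,v]$ for large $N$. Jumps longer than $\eta$ have total rate at most $\max a_N/\eta^2\to0$. Thus $\exp\{b(qX_N(t)-\kappa t)\}$, set to zero from the first such jump on, is a submartingale until $X_N$ leaves $(u-\eta,v)$. For $u\le x<v$, optional stopping gives
\[
e^{bqu}\le e^{bq(u-\eta)}+e^{b(qv-\kappa t)}+e^{bq(v+\eta)}\P_x[\tau_v\le t].
\]
With $t=q/\kappa$ we get $\P_x[\tau_v\le t]\ge\frac12e^{-bq(v-u+\eta)}$ for large $N$, as required.

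To obtain the exponent $c(u,v)$, first move to $[u+h,1]$. By the above, the cost of this is arbitrarily small if $h$ is small. By the fluid limit there is $t>0$ such that from any $x\ge u+h$ the process stays above $u$ until time $t$ with probability at least $3/4$. Put $\omega_N=\min_{u\le x<v}s_N(x,[v,1])$. Then
\[
\P_x[\tau_v\le t]\ge\E_x\int_0^{t\wedge\tau_v}s_N(X_N(s),[v,1])\,ds
\ge\omega_Nt\bigl(\tfrac34-\P_x[\tau_v\le t]\bigr).
\]
Hence $\P_x[\tau_v\le t]\ge\min\{1/2,\omega_Nt/4\}$, and (B) applies.
\end{proof}

\begin{lemma}\label{barrier}
If $x_1<z<z'<x_2$ and $0<W<V(z')$, then $\max_{x\le z}\P_x[\tau_{z'}\le e^{bW}]\to0$.
\end{lemma}

\begin{proof}
Choose $\ve,\delta>0$ so small that $x_1+2\delta<z$ and $(1-\ve)(V(z')-V(x_1+2\delta))>W$. Let $\chi_h$ be a smooth probability density supported in $[-h,h]$, and put
\[
\vp(x)=(1-\ve)(V*\chi_h)(x)+hx,\qquad f=e^{b\vp}.
\]
Then $\vp'>0$. By \eqref{Vprop} we can fix $h$ so small that
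\begin{equation}\label{phi}
\begin{gathered}
\vp'<p\ \text{ on }[x_1+\delta,z'],\qquad \vp(z')-\vp(x_1+2\delta)>W,\\
\vp(y)-\vp(x)\le c(x,y)-\ve c_0/2\quad\text{for }x<y.
\end{gathered}
\end{equation}

We first show that long jumps are negligible: for each fixed $\eta>0$,
\begin{equation}\label{long}
\max_x\sum_{|y-x|>\eta}r_N(x,y)\frac{f(y)}{f(x)}\to0.
\end{equation}
Downward jumps contribute at most $\max a_N/\eta^2$. For upward jumps take a finite grid of $[0,1]$ with mesh $\mu<\eta/2$ such that $2\mu\|\vp'\|_\infty<\ve c_0/2$. Round $x$ up to a grid point $u$ and $y$ down to a grid point $v$, so that $u<v$. Each of the finitely many pairs $(u,v)$ contributes at most
\[
\max_{x\le u}s_N(x,[v,1])\,\exp\{b(\vp(v)-\vp(u)+2\mu\|\vp'\|_\infty)\}.
\]
This tends to zero by (B) and \eqref{phi}, proving \eqref{long}.

For short jumps put $M=\|\vp''\|_\infty$, $q_x=\vp'(x)+M\eta$ and $\psi(u)=e^u-1-u$. If $|y-x|\le\eta$, then $\vp(y)-\vp(x)=q(y-x)$ for some $0<q\le q_x$. For either sign of $y-x$ we therefore have
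\[
\psi\bigl(b(\vp(y)-\vp(x))\bigr)\le\psi\bigl(bq_x(y-x)\bigr).
\]
Also $\vp(y)-\vp(x)\le(q_x-M\eta)(y-x)+M(y-x)^2$. The first and second moments of the short jumps, weighted by $r_N$, converge uniformly to $F$ and $0$. It follows that
\[
\frac1b\sum_{|y-x|\le\eta}r_N(x,y)\Bigl(\frac{f(y)}{f(x)}-1\Bigr)\le H_N^\eta(x,q_x)+M\eta\|F\|_\infty+o(1).
\]
For all small $\eta$ the points $(x,q_x)$, $x\in[x_1+\delta,z']$, lie in one compact set $K_-$. By (A) we can fix $\eta<\delta$ such that the right side is below a negative constant there for large $N$. Together with \eqref{long}, this gives $L_Nf\le0$ on $[x_1+\delta,z']$.

For $x<x_1+\delta$, Taylor's formula for the short jumps and \eqref{long} give $L_Nf(x)\le Cb^2f(x_1+2\delta)$. By Dynkin's formula, for $x\le x_1+\delta$,
\[
f(z')\,\P_x[\tau_{z'}\le t]\le(1+Cb^2t)\,f(x_1+2\delta).
\]
With $t=e^{bW}$ and \eqref{phi}, this proves the claim for such $x$. From any other $x\le z$, the process enters $[0,x_1+\delta]$ before $\tau_{z'}$ with probability tending to one, by the fluid limit.
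\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
The lower bounds follow from Lemma \ref{barrier} on letting $z'\uparrow x_2$, since $T_N\ge\tau_{z'}$.

For the upper bounds, the fluid limit takes the process from any state to $[x_1-\delta,1]$, and from $[x_2+\delta,1]$ to $B$, in bounded time. In between we apply Lemma \ref{climb} to $[x_1-\delta,x_1]$, to a nearly optimal partition in \eqref{V}, and to $[x_2,x_2+\delta]$. Taking $\delta$ small, we find for each $\ve>0$ a time $t$ with $\min_x\P_x[T_N\le t]\ge e^{-b(V_*+\ve)}$ for large $N$. Hence $\max_x\E_xT_N\le te^{b(V_*+\ve)}$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Switching times at all splitting rates}

The reactions have Hamiltonian $H_0(x,q)=\sum_\zeta\lambda_\zeta(x)(e^{q\zeta}-1)$. Let $p_0(x)$ be its largest root $q\ge0$. With $D(v\|u)=v\ln\frac vu+(1-v)\ln\frac{1-v}{1-u}$, define for $u\le v$
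\[
I(u,v)=D(v\|u)\ \text{ for (Bin)},\qquad I(u,v)=D(v\|u)+D(2u-v\|u)\ \text{ for (HG)},
\]
where the latter is $\infty$ if $v>2u$.

\begin{theorem}\label{slow}
Let $\theta_N\to0$. Then \eqref{logT} holds with the following $b_N$ and $V_*$. For (Bern):
\begin{itemize}
\item[(i)] If $N\theta_N\to\infty$, then $b_N=1/\theta_N$ and $V_*=\int_{x_1}^{x_2}2|F|/\sigma^2$.
\item[(ii)] If $N\theta_N\to\alpha\in[0,\infty)$, then $b_N=N$ and $V_*=\int_{x_1}^{x_2}p$, where $p(x)$ is the positive root of
\[
H_0(x,q)+\alpha\sigma^2(x)(\cosh q-1)=0.
\]
\end{itemize}
For (Bin) and (HG), with $\ell_N=\ln(\sqrt n/\gamma_N)$:
\begin{itemize}
\item[(iii)] If $\gamma_N/\sqrt n\to\infty$, then $b_N$ and $V_*$ are as in (i).
\item[(iv)] If $\gamma_N/\sqrt n\to\alpha\in(0,\infty)$, then $b_N=\sqrt n$ and $V_*=\int_{x_1}^{x_2}p$, where $p(x)$ is the positive root of
\[
qF(x)+\alpha\bigl(e^{q^2\sigma^2(x)/2}-1\bigr)=0.
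\]
\item[(v)] If $\ell_N\to\infty$ and $\ell_N/N\to0$, then
\[
b_N=\sqrt{2n\ell_N},\qquad V_*=\int_{x_1}^{x_2}\frac{dx}{\sigma(x)}=2\arcsin\sqrt{x_2}-2\arcsin\sqrt{x_1}.
\]
\item[(vi)] If $\ell_N/N\to\alpha\in(0,\infty]$, then $b_N=N$, and $V_*$ is given by \eqref{V} with $p=p_0$ and $c=\alpha+I$.
\end{itemize}
\end{theorem}

Every sequence $\theta_N\to0$ has a subsequence in one of these cases.

\begin{proof}
We check (A) first. Uniformly in $x$ and in bounded $q$,
\[
H_N^\eta(x,q)=qF(x)+o(1)+\frac Nb\sum_\zeta\lambda_{\zeta,N}(x)\,\psi\Bigl(\frac{q\zeta b}N\Bigr)+G_N(x,q),
\]
where $G_N(x,q)=b^{-1}\sum_{|y-x|\le\eta}s_N(x,y)\psi(qb(y-x))$. The terms other than $G_N$ converge to $qF$ if $b=o(N)$, and to $H_0$ if $b=N$.

For (Bern), $G_N=b^{-1}\theta_NN^2\sigma^2(\cosh(qb/N)-1)$. This tends to $q^2\sigma^2/2$ in (i), and to $\alpha\sigma^2(\cosh q-1)$ in (ii).

In (iii)--(v) we have $b=o(N)$. By \eqref{hoeff}, removing the restriction $|y-x|\le\eta$ changes $G_N$ by at most $2ne^{qb-2N\eta^2}\to0$. So \eqref{mgf} gives
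\[
G_N(x,q)=\frac{\gamma_N}b\Bigl(\exp\Bigl\{(1+o(1))\frac{q^2b^2\sigma^2(x)}{2n}\Bigr\}-1\Bigr)+o(1).
\]
In (iii), $b^2/n\to0$ and $\gamma_Nb=n$, so the limit is $q^2\sigma^2/2$. In (iv) the limit is $\alpha(e^{q^2\sigma^2/2}-1)$. In (v) the main term is
\[
(2\ell_N)^{-1/2}e^{-\ell_N}\bigl(e^{(1+o(1))q^2\sigma^2(x)\ell_N}-1\bigr).
\]
It tends to $0$ where $q\sigma(x)<1$ and to $\infty$ where $q\sigma(x)>1$, locally uniformly. Thus (A) holds in (v) with $p=1/\sigma$. In (vi), $G_N\le\gamma_Ne^{qN\eta}\to0$ as soon as $q\eta<\alpha$.

In every case other than (v) we have found a limit $H$ such that $H(x,q)/q$ extends continuously to $(0,1)\times[0,\infty)$. This ratio increases strictly in $q$ from $F(x)$ to $\infty$; for $H_0$ we use that $Z$ has a positive element, by (H2). Hence the largest root $p(x)\ge0$ of $H(x,\cdot)$ is continuous, is positive exactly where $F<0$, and satisfies (A).

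Condition (B) holds with $c\equiv\infty$ in (i) and (ii), and by \eqref{hoeff} also in (iii)--(v). For (vi), Stirling's formula gives $\P[Y=y]=e^{-NI(x,y)+O(\ln N)}$ uniformly in lattice points $x<y$. For (HG) it is applied to
\[
\P[Y=y]=\binom N{Ny}\binom N{N(2x-y)}\Big/\binom{2N}{2Nx}.
\]
Differentiation shows that $I(u,v)$ is nonincreasing in $u$ and nondecreasing in $v$, which gives the first inequality in (B). For the second we may assume $I(u,v)<\infty$. Round $u,v$ up to lattice points $u_N,v_N$, noting that $v\le2u$ implies $v_N\le2u_N$. For $u\le x<v$ we have $I(x,v_N)\le I(u_N,v_N)\to I(u,v)$, as required. Proposition \ref{general} now applies in all cases.
\end{proof}

For (Bern) the proof is unchanged if $a_N/\theta_N$ converges uniformly to any continuous profile $\sigma^2$ which is positive on $(0,1)$. Case (ii) is the classical Freidlin--Wentzell scaling. Since $H_0\ge qF$ and $\cosh q-1>q^2/2$, it gives $p<2|F|/(\alpha\sigma^2)$ on $(x_1,x_2)$. This is the comparison in \cite[Theorem 3.1]{MP}, now for reactions of any size.

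The same strict inequality holds in (iv), while $b_N=o(1/\theta_N)$ in (v) and (vi). So the exponent predicted by the diffusion approximation is correct precisely in (i) and (iii). At the other end, (Bin) and (HG) leave the exponent $N\int p_0$ of the reactions unchanged precisely in case (vi) with
\[
\alpha\ge\alpha_*:=\sup_{x_1\le u<v\le x_2}\Bigl\{\int_u^vp_0-I(u,v)\Bigr\}.
\]
This is immediate from \eqref{V}. We have $0<\alpha_*<\infty$, because $I$ vanishes to second order on the diagonal.

\subsection{Distribution of the switching time}

\begin{proposition}\label{explaw}
Consider (Bern), (Bin) or (HG) with $\theta_N\to0$, and assume $\gcd Z=1$. For any starting points $y_N\le z<x_2$, the law of $T_N/\E_{y_N}T_N$ converges to the exponential law with mean one.
\end{proposition}

By passing to subsequences we may assume that one of the cases (i)--(vi) holds. We use the loss of memory argument of Galves et al.\ \cite{GOV}, for which we need a coupling.

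\begin{lemma}\label{couple}
Under these assumptions, for $z<x_2$ and $\ve>0$ there is $t<\infty$ such that, for large $N$, two copies of $X_N$ started anywhere in $[0,z]$ can be coupled to agree from time $t$ on with probability at least $e^{-\ve b}$.
\end{lemma}

\begin{proof}
Put $d_N=\max_Z|\zeta|/N$ for (Bern), and $d_N=N^{-1/2}$ otherwise. We first bring independent copies $X,X'$ within distance $d_N$.

Let $U=[x_1-\delta,x_1+\delta]$. After a fixed time both copies are within $\delta/2$ of $x_1$, with probability tending to one. Suppose that then $X<X'$. For small $\delta$, Lemma \ref{climb} and the fluid limit show that, with probability at least $e^{-\ve b/2}$, the copy $X$ reaches $[x_1+\delta,1]$ in a further fixed time while $X'$ stays in $U$. On this event, at the first jump which destroys the inequality $X<X'$, the copy which does not jump lies in $U$.

For either copy and from any pair of states, at least half of the rate of such crossing jumps comes from jumps which end within $d_N$ of the other copy. This is clear for reactions and for (Bern). For (Bin) and (HG) from $x$, and a lattice point $y\ge x$ with $\P[Y\ge y]>0$, we have
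\[
\P[Y>y+d_N\mid Y\ge y]\le\frac{\P[Y>x+d_N]}{\P[Y\ge x]}\le\frac{1/4}{1/2}.
\]
The first inequality is log-concavity, and the second follows from Chebyshev's inequality and the median property. Downward jumps are treated in the same way. Integrating the rates up to the first crossing, we find that with probability at least $\frac14e^{-\ve b/2}$ the copies come within distance $d_N$ in bounded time, one of them being in $U$.

It remains to merge them in one more unit of time with probability $e^{-o(b)}$. In (ii) and (vi) the total jump rate is $O(N)$, and near $U$ each reaction has rate at least $N/C$. Reactions in the two copies change $N(X-X')$ by $\pm\zeta$. Since $\gcd Z=1$, some sequence of $O(Nd_N)$ reactions merges the copies. It occurs with probability at least $e^{-C\sqrt N}$, and $b=N$. In (i) we use instead a bounded number of splitting jumps, each of which is the next jump with probability at least $1/C$.

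In (iii)--(v) we give the copies a common splitting clock. It rings within time $N^{-1/2}$ with probability at least $\frac12\min\{1,\gamma_NN^{-1/2}\}=e^{-o(b)}$. Until then the reactions move the copies by $O(N^{-1/2})$, with conditional probability tending to one. The two laws of $Y$ then have standard deviations of order $N^{-1/2}$ and means $O(N^{-1/2})$ apart. By the local limit theorem for binomial and hypergeometric laws, they can be coupled to agree with probability at least $1/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{explaw}]
Fix $0<\ve<V_*/4$ and put $t_N=e^{2\ve b}$. Increase $z$ so that $z>x_1$ and $\int_z^{x_2}p<\ve/2$. Let $K=[0,z]$ and fix $z'\in(z,x_2)$. The following statements hold with probability tending to one, uniformly in the starting points.
\begin{itemize}
\item From any state the process visits $K\cup B$ by time $t_N$. Indeed, by Lemma \ref{climb} and the fluid limit, from outside $K$ it reaches $B$ in a fixed time with probability at least $e^{-\ve b}$.
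\item From $K$ it stays below $z'$ until time $e^{3\ve b}$, by Lemma \ref{barrier}.
\item Two suitably coupled copies started in $K$ merge by time $t_N$, before either visits $B$. This follows from the previous statement and repeated use of Lemma \ref{couple} on $[0,z']$.
\end{itemize}
In particular $\sup_t|\P_x[T_N>t]-\P_y[T_N>t]|\to0$, uniformly in $x,y\in K$.

Define $\beta_N$ by $\P_{y_N}[T_N>\beta_N]=e^{-1}$, and put $g_N(t)=\P_{y_N}[T_N>t\beta_N]$. By the second statement, $h_N=t_N/\beta_N\to0$. The strong Markov property at the first visit to $K\cup B$ after time $t\beta_N$ gives
\[
g_N(t+s+h_N)\le g_N(t)g_N(s)+o(1),\qquad g_N(t+h_N)g_N(s)\le g_N(t+s)+o(1).
\]
Any subsequential limit $g$ is thus monotone and multiplicative at its continuity points, with $g(1+)\le e^{-1}\le g(1-)$. Hence $g(t)=e^{-t}$. Finally, $\max_x\P_x[T_N>2\beta_N]\le e^{-1}+o(1)$. By the Markov property $T_N/\beta_N$ is uniformly integrable, so $\E_{y_N}T_N\sim\beta_N$.
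\end{proof}

\subsection{Example: one division per unit time}\label{ex}

The reaction system in \cite[Section 3.3]{MP} has drift $F(x)=-\frac{32}3(x-\frac14)(x-\frac12)(x-\frac34)$. Here $V_*=\frac23-2\ln\frac43$ in cases (i) and (iii), and $V_*=\pi/6$ in case (v). If splitting occurs at a constant rate $\gamma_N=\gamma>0$, then $\ell_N\sim\frac12\ln N$, and
\[
\ln\E T_N\sim\frac\pi6\sqrt{N\ln N}\ \text{ for (Bin)},\qquad
\ln\E T_N\sim\frac\pi6\sqrt{2N\ln N}\ \text{ for (HG)}.
\]
The mechanism (Bern) with exactly the same infinitesimal variance falls under case (ii), where $\ln\E T_N$ is of order $N$.

\section{Bistability under fast splitting}

\subsection{A necessary and sufficient condition for switching}

We now allow any $d\ge2$, and assume only (H1) and (H3). Put $Q_{ij}=F^j(e_i)$. This is a rate matrix, because the reactions preserve the simplex. Let $J$ be the Markov chain on $\{e_1,\dots,e_d\}$ with these rates. For $d=2$ it jumps from $0$ to $1$ at rate $F(0)$, and back at rate $-F(1)$.

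For $0\le\delta<1/2$ let $U_\delta^i=\{x:x^i\ge1-\delta\}$ and $U_\delta=\bigcup_iU_\delta^i$. Let $\rho_\delta$ be the hitting time of $U_\delta$, and put
\[
m_N(\delta)=\max_x\E_x\rho_\delta .
\]
Call a sequence $\delta_N\ge0$ \emph{admissible} if $\delta_N\to0$ and $m_N(\delta_N)\to0$. Given such a sequence, set $J_N(t)=e_i$ if $U^i_{\delta_N}$ is the last of these sets visited by time $t$. Before the first visit we use the first set to be visited. This reduction is customary in metastability theory; see Landim \cite{L}.

\begin{theorem}\label{fast}
The following are equivalent.
\begin{itemize}
\item[(a)] $m_N(\delta)\to0$ for every $\delta\in(0,1/2)$.
\item[(b)] Whenever $X_N(0)\to x\in\Delta$, the finite-dimensional distributions of $X_N$ at positive times converge to those of $J$, with $\P[J(0)=e_i]=x^i$.
\end{itemize}
In this case admissible sequences exist. For each of them, if $X_N(0)\to x$, then $J_N\Rightarrow J$ in the Skorokhod topology, and for every $t>0$,
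\begin{equation}\label{close}
\E|X_N(t)-J_N(t)|\to0,\qquad\E\int_0^t|X_N(s)-J_N(s)|\,ds\to0.
\end{equation}
\end{theorem}

\begin{proof}
Assume (a). A diagonal argument gives an admissible sequence. Fix any such sequence, and write $\rho=\rho_{\delta_N}$ and $m_N=m_N(\delta_N)$. By (H3), $X_N(t)-\int_0^tF_N(X_N)\,ds$ is a martingale. Hence $|\E_xX_N^i(\rho)-x^i|\le Cm_N$, and
\begin{equation}\label{hit}
\P_x[X_N(\rho)\in U^i_{\delta_N}]=x^i+o(1)\qquad\text{uniformly in }x.
\end{equation}

Fix $i$ and $\delta>0$. Let $T$ be the hitting time of $\bigcup_{j\ne i}U^j_{\delta_N}$, and let $A=\{x:x^i\le1-\delta\}$. By \eqref{hit}, for large $N$ we have $\P_x[T=\rho]\ge\delta/2$ for all $x\in A$. So the number of passages from $A$ to $U_{\delta_N}$ begun before $T$ has mean at most $2/\delta$. Each has conditional mean length at most $m_N$, and therefore
\begin{equation}\label{occ}
\max_x\E_x\int_0^T\one_A(X_N(t))\,dt\le2m_N/\delta\to0.
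\end{equation}

For $x\in U^i_{\delta_N}$, $j\ne i$ and $u>0$, Dynkin's formula gives
\[
\E_x[e^{-uT}X_N^j(T)]=x^j+\E_x\int_0^Te^{-ut}\bigl(F_N^j(X_N(t))-uX_N^j(t)\bigr)\,dt,
\]
where $e^{-\infty}=0$. Since \eqref{occ} holds for every $\delta$, we may replace $X_N(t)$ by $e_i$ in the integral, with an error $o(1)$. Thus
\[
\E_x[e^{-uT};X_N(T)\in U^j_{\delta_N}]=\frac{Q_{ij}}u\bigl(1-\E_xe^{-uT}\bigr)+o(1).
\]
Summing over $j\ne i$ and solving, we obtain, uniformly in $x\in U^i_{\delta_N}$,
\[
\E_x[e^{-uT};X_N(T)\in U^j_{\delta_N}]\to\frac{Q_{ij}}{u-Q_{ii}}.
\]
This is the joint transform of the holding time of $J$ at $e_i$ and its next value. If $Q_{ii}=0$, it says that $T\to\infty$. By \eqref{hit}, $m_N\to0$ and the strong Markov property, the successive values and holding times of $J_N$ converge jointly to those of $J$. The limiting holding times are positive and have infinite sum, so $J_N\Rightarrow J$.

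Fix $t,h>0$. On the event $\{\rho\le t,\ J_N(t)=e_i,\ X_N(t)\in A\}$, the process $J_N$ jumps during $(t,t+h]$ with conditional probability at least $\delta/2-m_N/h$. Since $J_N\Rightarrow J$, the probability of this event has upper limit at most $Ch/\delta$. Letting $h\to0$ shows that it tends to zero. As $i$ and $\delta$ are arbitrary and $\P[\rho>t]\to0$, the first part of \eqref{close} follows. It implies the second part by dominated convergence, and it also implies (b).

Conversely, assume (b) and fix $h,\delta>0$. By compactness of $\Delta$, $\min_x\P_x[X_N(h)\in U_\delta]\to1$. The Markov property then gives $m_N(\delta)\le2h$ for large $N$.
\end{proof}

\subsection{Criteria in terms of the rates}

\begin{proposition}\label{variance}
Condition (a) holds if $\min_{x\notin U_\delta}a_N(x)\to\infty$ for every $\delta>0$, and it implies $\max_xa_N(x)\to\infty$. In particular, if $a_N/\theta_N$ converges uniformly to a continuous function which is positive off the vertices, then (a) holds if and only if $\theta_N\to\infty$.

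For (Bern), (Bin) and (HG) with $\theta_N\to\infty$, we also have $m_N(0)=O(1/\theta_N)$, so that $\delta_N=0$ is admissible.
\end{proposition}

\begin{proof}
We have $L_N|x|^2\ge a_N(x)-C$. Dynkin's formula gives $m_N(\delta)\le(\min_{x\notin U_\delta}a_N-C)^{-1}$ whenever the right side is positive. If instead $a_N$ is uniformly bounded along a subsequence, then along it $\E_x|X_N(h)-x|^2\le Ch$. For small $h$ and starting points tending to the center of $\Delta$, this contradicts (b).

In the three examples, for $1/N\le x\le1/2$, downward jumps carry at least $1/20$ of the variance. For (Bern) and (HG) this follows from symmetry of the jump law. For (Bin), the variable $\xi=N(Y-x)$ has variance $s^2\ge1/2$, and $\E\xi^4\le3s^4+s^2\le5s^4$. H\"older's inequality gives $(\E|\xi|)^2\ge s^2/5$, so $\E\xi_-^2\ge(\E|\xi|/2)^2\ge s^2/20$.

Let $g(x)=\sqrt x+\sqrt{1-x}$. For $1/N\le x\le1/2$, concavity gives $R_Ng\le g'F_N\le C/\sqrt x$. Concavity of the second summand of $g$ and (H3) give
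\[
S_Ng(x)\le-\frac1{2\sqrt x}\sum_ys_N(x,y)(\sqrt y-\sqrt x)^2
\le-\frac1{8x^{3/2}}\sum_{y<x}s_N(x,y)(y-x)^2\le-\frac{\theta_N}{320\sqrt x}.
\]
The case $x\ge1/2$ is symmetric. Hence $L_Ng\le-\theta_N/C$ at all interior states for large $N$, and Dynkin's formula gives $m_N(0)\le C/\theta_N$.
\end{proof}

For unit splitting steps we can make (a) explicit with no regularity assumption on the rates. Let $d=2$, and let each of the splitting jumps $\pm1/N$ from $i/N$, $0<i<N$, have rate $\frac12\gamma(i,N)$. The reactions may have any size. With $1/0=\infty$, put
\[
\Sigma_N(\delta)=\sum_{\delta N<i<(1-\delta)N}\frac N{\gamma(i,N)}.
\]
Of the three rate conditions in \cite[Theorem 4.1]{MP}, the first is $\Sigma_N(0)\to0$, and it implies the other two.

\begin{theorem}\label{unit}
Assume (H1) and (H2), and let the splitting have unit steps.
\begin{itemize}
\item[(i)] The conditions of Theorem \ref{fast} hold if and only if $\Sigma_N(\delta)\to0$ for every $\delta>0$.
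\item[(ii)] We have $\Sigma_N(0)\to0$ if and only if
\begin{equation}\label{exact}
\max_x\E_x\int_0^1\one\{0<X_N(t)<1\}\,dt\to0.
\end{equation}
In this case $\delta_N=0$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
We use a discrete form of Tanaka's formula. Suppose that $\Sigma_N(\delta)\to0$ for some $\delta\ge0$, and let
\[
g(x)=\sum_{\delta N<i<(1-\delta)N}\frac N{\gamma(i,N)}\Bigl|x-\frac iN\Bigr|.
\]
Then $S_Ng=\one_{(\delta,1-\delta)}$, $0\le g\le\Sigma_N(\delta)$ and $|R_Ng|\le C\Sigma_N(\delta)$. By Dynkin's formula, both $m_N(\delta)$ and the mean time spent in $(\delta,1-\delta)$ up to time $1$ are $O(\Sigma_N(\delta))$. This proves that the conditions on $\Sigma_N$ are sufficient in (i) and (ii), and it proves the last assertion.

Assume (a) and fix $\delta>0$. For a lattice point $z\in(\delta,1-\delta)$ let $g_z(x)=\min\{x(1-z),z(1-x)\}$. Then
\[
S_Ng_z=-\frac{\gamma(Nz,N)}{2N}\one_{\{z\}},\qquad|R_Ng_z|\le C.
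\]
Start at a lattice point nearest to $1/2$, where $g_z\ge\delta/2-o(1)$, and stop at $\rho=\rho_{\delta/4}$, when $g_z\le\delta/4$. Dynkin's formula gives, uniformly in $z$,
\[
\frac{\gamma(Nz,N)}{2N}\,\E\int_0^\rho\one\{X_N(t)=z\}\,dt\ge\frac\delta4-Cm_N(\delta/4)-o(1)\ge\frac\delta5
\]
for large $N$. Dividing by $\gamma(Nz,N)/N$ and summing over $z$, we get $\Sigma_N(\delta)\le5m_N(\delta/4)/(2\delta)\to0$. This proves (i).

Finally assume \eqref{exact}. Then $\max_x\E_x[\rho_0\wedge1]\to0$, so $m_N(0)\to0$ by the Markov property, and (a) holds. Let $\mu_N(z)$ be the mean time spent at $z$ up to time $1$, starting from $0$. By Theorem \ref{fast} and \eqref{exact},
\[
\mu_N(0)\to\mu:=\int_0^1\P_0[J(t)=0]\,dt>0.
\]
For a lattice point $z\in(0,\delta]$ let $f_z(x)=\min\{x,z\}$. For large $N$ we have $R_Nf_z(1)=0$ and $R_Nf_z(0)\ge\sum_{\zeta>0}\lambda_{\zeta,N}(0)$. By (H2) the last sum has a limit $\lambda>0$. Dynkin's formula on $[0,1]$ and \eqref{exact} give, uniformly in $z$,
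\[
\frac{\gamma(Nz,N)}{2N}\mu_N(z)=\sum_x\mu_N(x)R_Nf_z(x)-\E_0f_z(X_N(1))\ge\lambda\mu-\delta-o(1).
\]
For $\delta<\min\{\lambda\mu,1/2\}$ it follows that
\[
\sum_{0<i\le\delta N}\frac N{\gamma(i,N)}\le C\sum_{0<z<1}\mu_N(z)\to0.
\]
The same argument applies near $1$. Together with (i), this gives $\Sigma_N(0)\to0$.
\end{proof}

By part (i), a single state with $i\sim N/2$ and $\gamma(i,N)=O(N)$ makes (b) fail, however fast the splitting is elsewhere. Thus $\ve_A(N)\to\infty$ alone is not sufficient for general mechanisms.

\subsection{Example: the logarithmic window}

For the reactions of Section \ref{ex} we have $F(0)=1=-F(1)$. Under any of the three mechanisms, $X_N$ converges in the sense of Theorem \ref{fast} to the chain on $\{0,1\}$ with unit rates if and only if $\theta_N\to\infty$. Since $\delta_N=0$ is admissible, the times between alternate visits to the exact boundary points then converge to independent exponential variables with mean one.

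For (Bern) the condition reads $\gamma(N)\gg N^2$, whereas $\Sigma_N(0)\sim2N^2\ln N/\gamma(N)$. If $N^2\ll\gamma(N)=O(N^2\ln N)$, the system therefore switches between the extremes although \eqref{exact} fails. The minority species is present for a nonvanishing fraction of the time, but its proportion is negligible.

\section{Discussion}

The two kinds of bistability depend on the splitting mechanism in different ways.
\begin{itemize}
\item Under fast splitting the mechanism decides only whether the extremes are approached quickly. Once they are, unbiasedness fixes the switching rates as the values of the drift at the extremes.
\item Under slow splitting the tails of the mechanism matter. In case (v) the leading exponent depends on the reactions only through the positions of the equilibria, so that raising the barrier between them does not change it.
\end{itemize}

Our results on slow splitting are limited to two species and to logarithmic asymptotics of the mean; we do not compute prefactors. They also use the assumption of \cite{MP} that splitting is driven by a Poisson clock, which allows many divisions in quick succession. A model with a minimal cell cycle length would need a separate analysis.

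\end{document}
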